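# Local fluctuations of critical Mandelbrot cascades via the ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski, Dyszewski and Kolesko proved an integral test and a law of the iterated logarithm for the mass that a critical Mandelbrot cascade gives to small balls around a typical point. We give a short proof of both. We cut a typical ray at its future minima and apply Birkhoff's theorem. This shows that minus the logarithm of the mass behaves like the running maximum of an ordinary random walk. The proof also removes their additional moment and regularity hypotheses.

## 1. Introduction

### 1.1. The measure

Let $\omega=(V(x))_{x\in\mathbb T}$ be a branching random walk on $\mathbb R$, started from one particle at $0$. Its tree $\mathbb T$ is a set of finite words over $\mathbb N$. We write $|x|$ for the generation of $x$, $x_i$ for its ancestor in generation $i$, and $y\ge x$ if $y$ descends from $x$. The process seen from $x$ is $\omega^x=(V(xy)-V(x))_{y:\,xy\in\mathbb T}$.

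We assume that the mean number of children exceeds $1$, and that

$$
\mathbb E\sum_{|x|=1}e^{-V(x)}=1,\qquad 
\mathbb E\sum_{|x|=1}V(x)e^{-V(x)}=0,\qquad 
\sigma^2:=\mathbb E\sum_{|x|=1}V(x)^2e^{-V(x)}<\infty. \tag{H1}
$$

These conditions force $\sigma^2>0$. With $Y=\sum_{|x|=1}e^{-V(x)}$ and $\widetilde Y=\sum_{|x|=1}V(x)^+e^{-V(x)}$, we also assume

$$
\mathbb E\big[Y(\log^+Y)^2+\widetilde Y\log^+\widetilde Y\big]<\infty. \tag{H2}
$$

We recall the definition of the cascade measure from [4, §2.2]. Put $Z_n=\sum_{|x|=n}e^{-V(x)}$. Aïdékon and Shi [1, Theorem 1.1] proved that, under (H1) and (H2), $\sqrt n\,Z_n$ converges in probability to a finite limit $W(\omega)$, which is almost surely positive on survival. This limit is a constant multiple of the limit of the derivative martingale [3], and almost surely $W(\omega)=\sum_{|x|=1}e^{-V(x)}W(\omega^x)$.

Let $\partial\mathbb T$ be the set of infinite rays $\xi=(\xi_n)_{n\ge0}$, and let $B(x)$ be the set of rays through $x$. The *critical cascade measure* $\mu=\mu_\omega$ on $\partial\mathbb T$ is defined by

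$$
\mu(B(x))=e^{-V(x)}W(\omega^x)=\lim_{n\to\infty}\sqrt n\sum_{|y|=n,\ y\ge x}e^{-V(y)}, \tag{1}
$$

where the limit is in probability. On extinction $\mu=0$, so conditioning on survival makes no difference to the theorems below. We study

$$
M_n=-\log\mu(B(\xi_n)).
$$

### 1.2. The theorem and previous work

**Theorem 1.** *Assume (H1) and (H2), and let $\psi:[1,\infty)\to(0,\infty)$ be non-increasing. Almost surely, for $\mu$-almost every $\xi$,*

$$
\liminf_{n\to\infty}\frac{M_n}{\sqrt n\,\psi(n)}=
\begin{cases}
\infty&\text{if }\int_1^\infty\psi(t)\,\frac{dt}{t}<\infty,\\[3pt]
0&\text{if }\int_1^\infty\psi(t)\,\frac{dt}{t}=\infty,
\end{cases} \tag{a}
$$

*and*

$$
\limsup_{n\to\infty}\frac{M_n}{\sqrt{2\sigma^2n\log\log n}}=1. \tag{b}
$$

In particular, $\mu(B(\xi_n))\le e^{-\sqrt n\psi(n)}$ for all large $n$ if the integral converges, and $\mu(B(\xi_n))\ge e^{-\sqrt n\psi(n)}$ infinitely often if it diverges.

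For binary Gaussian cascades, Barral, Kupiainen, Nikula, Saksman and Webb [2] showed that $k\log n\le M_n\le C\sqrt{n\log n}$ eventually, for every $k$. The sharp results are due to Buraczewski, Dyszewski and Kolesko [4, Theorems 2.1 and 2.2]. They proved Theorem 1 under three further hypotheses:

1. $\mathbb E[L(\log^+L)^p]<\infty$ for some $p>2$, where $L=Y+\widetilde Y$. This implies (H2).
2. For (a): $\psi$ is $C^1$, and $t^{1/2-\delta}\psi(t)$ eventually increases to $\infty$ for some $\delta>1/p$.
3. For (b): $\mathbb E\sum_{|x|=1}|V(x)|^{3+\varepsilon}e^{-V(x)}<\infty$ for some $\varepsilon>0$.

Theirs is the only earlier proof we know of. It uses truncated derivative martingales and a spinal decomposition to obtain a random walk conditioned to stay above a barrier. It then invokes the integral test and the law of the iterated logarithm of Hambly, Kersting and Kyprianou [7] for that walk, together with a conditioned local limit theorem. Passing from the spine to $\mu$ takes three estimates on the subtrees off the spine and two stopping-time arguments.

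### 1.3. What is new

Our proof uses none of these tools. Beyond the definition of $\mu$, which is also the starting point of [4], it needs only textbook results: the many-to-one formula, Birkhoff's theorem, and the two facts on ordinary random walks stated in Section 2.

Hypotheses 1–3 disappear. The remaining condition (H2) is, by Chen's theorem [5], necessary and sufficient under (H1) for the derivative martingale to have a nonzero limit.

Both parts of Theorem 1 come from one pathwise statement, which appears to be new. Along a ray $\xi$, put

$$
X_n=V(\xi_n),\qquad J_n=\inf_{k\ge n}X_k .
$$

Call $n\ge0$ a *cut time* if $X_k>X_n$ for all $k>n$. Let $N_n$ be the number of cut times in $\{1,\dots,n\}$.

**Theorem 2.** *Assume (H1) and (H2), and let $h\in(0,\infty)$ be the mean ladder height defined in Section 2. Almost surely, for $\mu$-almost every $\xi$,*

$$
M_n\sim J_n\sim hN_n\qquad(n\to\infty).
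$$

We will see that the cut times form a renewal process, and that the trees seen from successive cut times form a stationary sequence. The ergodic theorem then gives $M_n$ at cut times. Since $M_n$ is monotone, no estimate is needed between them.

**Sources of the ideas.** Sampling a tree together with a ray goes back to Kahane and Peyrière [10]. The time reversal that turns future minima into ladder epochs is Tanaka's [12]; it is applied to conditioned walks in [5, 7]. Inducing a shift on rays, and using a one-sided bound in place of the integrability of a coboundary, follow the treatment of Galton–Watson trees by Lyons, Pemantle and Peres [11].

## 2. The ordinary random walk

Let $(S_n)$ be the random walk with $S_0=0$ and step law given by $\mathbb Ef(S_1)=\mathbb E\sum_{|x|=1}e^{-V(x)}f(V(x))$. By (H1) it is centred, with variance $\sigma^2$. Induction on $n$ gives the many-to-one formula: for measurable $f\ge0$,

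$$
\mathbb E\sum_{|x|=n}e^{-V(x)}f\big(V(x_1),\dots,V(x_n)\big)=\mathbb Ef(S_1,\dots,S_n). \tag{2}
$$

Let $0=T_0<T_1<\cdots$ be the strict ascending ladder epochs, so that $T:=T_1=\min\{n:S_n>0\}$. They are almost surely finite, and $(T_k,S_{T_k})_{k\ge0}$ has i.i.d. increments. We use two classical facts, valid for every centred walk with variance $\sigma^2\in(0,\infty)$.

* **(F1)** $h:=\mathbb ES_T\in(0,\infty)$, and $\mathbb P(T>n)\sim c\,n^{-1/2}$ for some $c\in(0,\infty)$. See [6, §§XII.7 and XVIII.5].
* **(F2)** Almost surely, $\limsup_n S_n/\sqrt{2\sigma^2n\log\log n}=1$. This is the Hartman–Wintner law [8].

Applying (F1) to $-S$ gives

$$
\mathbb P(S_1>0,\dots,S_n>0)\le Cn^{-1/2}. \tag{3}
$$

Fix $\psi$ as in Theorem 1. We say that a sequence *satisfies (a) and (b)* if these statements hold with that sequence in place of $(M_n)$. This property is preserved by asymptotic equivalence.

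Let $R_n=\#\{k\ge1:T_k\le n\}$. The following lemma is classical; its part (a) is a form of Hirsch's test [9]. We include a proof.

**Lemma 3.** *Almost surely, $(hR_n)$ satisfies (a) and (b).*

*Proof.* By the strong law, $\max_{k\le n}S_k=S_{T_{R_n}}\sim hR_n$. The normalisation in (F2) eventually increases to infinity, so (F2) also holds for the running maximum. This gives (b).

For (a), put $\tau_k=T_k-T_{k-1}$. Note that the integral converges if and only if $\sum_j\psi(2^j)<\infty$.

*Suppose the series converges.* If $R_n<k$, then $T_k>n$, and hence $\sum_{i\le k}(\tau_i\wedge n)\ge n$. By Markov's inequality and (F1),

$$
\mathbb P(R_n<k)\le \frac{k\,\mathbb E[T\wedge n]}{n}\le \frac{C'k}{\sqrt n}.
$$

Fix $K\in\mathbb N$. With $n=2^j$ and $k=\lceil K2^{(j+1)/2}\psi(2^j)\rceil$, this bound is summable in $j$. So almost surely, for all large $j$ and all $n\in[2^j,2^{j+1})$,

$$
R_n\ge R_{2^j}\ge K2^{(j+1)/2}\psi(2^j)\ge K\sqrt n\,\psi(n).
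$$

Now let $K\to\infty$.

*Suppose the series diverges.* Fix $K\in\mathbb N$ and put $f(n)=\sqrt n\,\psi(n)/K$. By (F1),

$$
\mathbb P(2^{j-1}<T\le2^j)\sim c(\sqrt2-1)2^{-j/2}.
$$

On this event $f(T)\ge 2^{(j-1)/2}\psi(2^j)/K$. Hence $\mathbb Ef(T)=\infty$, that is, $\sum_k\mathbb P(f(\tau_k)\ge k)=\infty$. By the second Borel–Cantelli lemma, almost surely $f(\tau_k)\ge k$ for infinitely many $k$. Necessarily $\tau_k\to\infty$ along these $k$. For each such $k$, the integer $n=\tau_k$ is at most $T_k$, so $R_n\le k\le f(n)$. Again let $K\to\infty$. ∎

## 3. Proof of Theorems 1 and 2

### Set-up

On pairs $(\omega,\xi)$ with $\xi\in\partial\mathbb T$, consider the nonzero $\sigma$-finite measure

$$
m(d\omega,d\xi)=\mathbb P(d\omega)\,\mu_\omega(d\xi).
$$

"Almost surely, for $\mu$-almost every $\xi$" means "$m$-almost everywhere". The sequence $(M_n)$ is non-decreasing, because the balls $B(\xi_n)$ are nested. It is finite $m$-a.e., because there are only countably many balls.

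Let $\theta$ be the shift that moves the root one step along the ray. Thus $\theta^n(\omega,x\eta)=(\omega^x,\eta)$ when $|x|=n$. By (1), the restriction of $\mu_\omega$ to $B(x)$ is the image of $e^{-V(x)}\mu_{\omega^x}$ under $\eta\mapsto x\eta$. This has two consequences. First,

$$
M_{n+k}=X_n+M_k\circ\theta^n. \tag{4}
$$

Second, for measurable $f,g\ge0$, the branching property and (2) give

$$
\begin{aligned}
\int f(X_1,\dots,X_n)\,g\circ\theta^n\,dm
&=\mathbb E\sum_{|x|=n}e^{-V(x)}f\big(V(x_1),\dots,V(x_n)\big)\int g(\omega^x,\eta)\,\mu_{\omega^x}(d\eta)\\
&=\mathbb Ef(S_1,\dots,S_n)\int g\,dm .
\end{aligned} \tag{5}
$$

Taking $f=1$ shows that $\theta$ preserves $m$.

The nonnegative martingale $Z_n$ converges almost surely. Its limit is $0$, since $\sqrt n\,Z_n$ is tight. Therefore, almost surely,

$$
\inf_{|x|=n}V(x)\ge-\log Z_n\longrightarrow\infty . \tag{6}
$$

In particular $X_n\to\infty$ $m$-a.e. For each $j$, the first cut time in $[j,\infty)$ is then the last time in $[j,\infty)$ at which the minimum $J_j$ is attained. So there are infinitely many cut times, which we list as $\nu_0<\nu_1<\cdots$. Put

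$$
A=\{X_n>0\text{ for all }n\ge1\}.
$$

Then $n$ is a cut time if and only if $\theta^n(\omega,\xi)\in A$. On $A$ we have $\nu_0=0$.

### Step 1. The set $A$ has finite positive measure

The sets $\theta^{-n}A$, $n\ge0$, cover almost every point, and each has measure $m(A)$. Hence $m(A)>0$.

For finiteness, let $\mathbb T_n^+$ be the set of $x$ in generation $n$ with $V(x_1),\dots,V(x_n)>0$, and put $Z_n^+=\sum_{x\in\mathbb T_n^+}e^{-V(x)}$. By (2) and (3), $\mathbb E[\sqrt n\,Z_n^+]\le C$. By a diagonal argument, there is a deterministic subsequence $(n_j)$ along which the limit in (1) holds almost surely, simultaneously for all $x\in\mathbb T$.

By (6), there is almost surely an $r$ such that $V(y)>0$ whenever $|y|>r$. For $n\ge r$, the set $\mathbb T_n^+$ then consists of all the descendants of $\mathbb T_r^+$ in generation $n$. Fatou's lemma for sums gives

$$
\mu_\omega\{\xi:(\omega,\xi)\in A\}\le\sum_{x\in\mathbb T_r^+}\mu(B(x))\le\liminf_{j\to\infty}\sqrt{n_j}\,Z_{n_j}^+ .
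$$

Taking expectations and using Fatou's lemma again, we get $m(A)\le C$.

We can therefore define the probability measure $Q=m(\,\cdot\cap A)/m(A)$.

### Step 2. Under $Q$, the cut times form a renewal process

On $A$, put $\Phi=\theta^{\nu_1}$ and $\Delta=(\nu_1,X_{\nu_1})$. Then $\Phi$ maps $A$ to $A$, and

$$
\Phi^k=\theta^{\nu_k},\qquad \Delta\circ\Phi^k=(\nu_{k+1}-\nu_k,\ X_{\nu_{k+1}}-X_{\nu_k}).
$$

On $A$, the time $\nu_1$ is the last time at which $\min_{k\ge1}X_k$ is attained. So for $n\ge1$, up to a null set,

$$
A\cap\{\nu_1=n\}=\{X_i\ge X_n>0\text{ for }1\le i\le n\}\cap\theta^{-n}A .
$$

Apply (5) with $g\mathbf 1_A$ in place of $g$, and sum over $n$. For measurable $f,g\ge0$ this gives

$$
\mathbb E_Q\big[f(\Delta)\,g\circ\Phi\big]
=\sum_{n\ge1}\mathbb E\big[f(n,S_n);\ S_i\ge S_n>0\text{ for }1\le i\le n\big]\ \mathbb E_Q[g].
$$

The reversed walk $S'_i=S_n-S_{n-i}$, $0\le i\le n$, has the same law as $(S_i)_{0\le i\le n}$, and $S'_n=S_n$. In terms of $S'$, the event in the $n$th term is $\{S'_1\le0,\dots,S'_{n-1}\le0,\ S'_n>0\}$. This says that the first ladder epoch of $S'$ is $n$. Hence

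$$
\mathbb E_Q\big[f(\Delta)\,g\circ\Phi\big]=\mathbb E\big[f(T,S_T)\big]\ \mathbb E_Q[g].
$$

Thus $\Phi$ preserves $Q$, and $\Delta$ is independent of $\Phi$ and distributed as $(T,S_T)$. By iteration, the pairs $\Delta\circ\Phi^k$, $k\ge0$, are i.i.d. In other words,

$$
(\nu_k,X_{\nu_k})_{k\ge0}\ \text{ under }Q\text{ has the law of }\ (T_k,S_{T_k})_{k\ge0}. \tag{7}
$$

In particular, $X_{\nu_k}/k\to h$ $Q$-a.s.

### Step 3. The mass at cut times

We show that

$$
M_{\nu_k}/k\to h\qquad Q\text{-a.s.} \tag{8}
$$

Let $F=M_{\nu_1}-M_0$, which is nonnegative. By (4), $F\circ\Phi^j=M_{\nu_{j+1}}-M_{\nu_j}$. Summing, and using (4) once more,

$$
\overline F_k:=\frac1k\sum_{j=0}^{k-1}F\circ\Phi^j
=\frac{M_{\nu_k}-M_0}{k}
=\frac{X_{\nu_k}}k+\frac{M_0\circ\Phi^k-M_0}{k}.
$$

Each $M_0\circ\Phi^k$ has the same law as the finite random variable $M_0$. So the last term tends to $0$ in $Q$-probability, and $\overline F_k\to h$ in $Q$-probability.

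For every $K>0$, invariance of $Q$, concavity of $t\mapsto t\wedge K$ and bounded convergence give

$$
\mathbb E_Q[F\wedge K]\le\mathbb E_Q[\overline F_k\wedge K]\xrightarrow[k\to\infty]{}h\wedge K .
$$

Hence $\mathbb E_QF\le h$, and $F$ is integrable. By Birkhoff's theorem, which does not require ergodicity, $\overline F_k$ converges $Q$-a.s. The limit must equal the limit in probability, which is $h$. This proves (8).

### Step 4. Conclusion

On $A$ we have $\nu_{N_n}\le n<\nu_{N_n+1}$. The sequences $(M_n)$ and $(J_n)$ are non-decreasing, and $J_{\nu_k}=X_{\nu_k}$. Therefore

$$
M_{\nu_{N_n}}\le M_n\le M_{\nu_{N_n+1}},\qquad X_{\nu_{N_n}}\le J_n\le X_{\nu_{N_n+1}} .
$$

By (7) and (8), it follows that $M_n\sim J_n\sim hN_n$ $Q$-a.s. Also by (7), $(N_n)$ under $Q$ has the law of $(R_n)$, so Lemma 3 applies to it. Thus the set

$$
G=\big\{N_n\to\infty,\quad M_n\sim J_n\sim hN_n,\quad (hN_n)\text{ satisfies (a) and (b)}\big\}
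$$

satisfies $m(A\setminus G)=0$.

It remains to remove the restriction to $A$. We claim that $\theta^{-j}G\subset G$ for each $j$. Indeed, for $n\ge j$,

$$
M_n=X_j+M_{n-j}\circ\theta^j,\qquad J_n=X_j+J_{n-j}\circ\theta^j,
$$

while any two of $N_n$, $N_{n-j}\circ\theta^j$ and $N_n\circ\theta^j$ differ by at most $j$. The claim follows.

Almost every point lies in some $\theta^{-j}A$. So, up to a null set,

$$
G^c\subset\bigcup_{j\ge0}\theta^{-j}(A\setminus G).
$$

The right-hand side is null because $\theta$ preserves $m$. Hence $G$ has full $m$-measure, which proves Theorem 2. On $G$, the sequence $(M_n)$ is asymptotically equivalent to one that satisfies (a) and (b). This proves Theorem 1. ∎

## References

[1] E. Aïdékon and Z. Shi, The Seneta–Heyde scaling for the branching random walk, *Ann. Probab.* 42 (2014), 959–993.

[2] J. Barral, A. Kupiainen, M. Nikula, E. Saksman and C. Webb, Critical Mandelbrot cascades, *Comm. Math. Phys.* 325 (2014), 685–711.

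[3] J. D. Biggins and A. E. Kyprianou, Measure change in multitype branching, *Adv. in Appl. Probab.* 36 (2004), 544–581.

[4] D. Buraczewski, P. Dyszewski and K. Kolesko, Local fluctuations of critical Mandelbrot cascades, *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019), 1179–1202; arXiv:1604.03328.

[5] X. Chen, A necessary and sufficient condition for the nontrivial limit of the derivative martingale in a branching random walk, *Adv. in Appl. Probab.* 47 (2015), 741–760.

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[7] B. M. Hambly, G. Kersting and A. E. Kyprianou, Law of the iterated logarithm for oscillating random walks conditioned to stay non-negative, *Stochastic Process. Appl.* 108 (2003), 327–343.

[8] P. Hartman and A. Wintner, On the law of the iterated logarithm, *Amer. J. Math.* 63 (1941), 169–176.

[9] W. M. Hirsch, A strong law for the maximum cumulative sum of independent random variables, *Comm. Pure Appl. Math.* 18 (1965), 109–127.

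[10] J.-P. Kahane and J. Peyrière, Sur certaines martingales de Benoit Mandelbrot, *Adv. Math.* 22 (1976), 131–145.

[11] R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure, *Ergodic Theory Dynam. Systems* 15 (1995), 593–619.

[12] H. Tanaka, Time reversal of random walks in one-dimension, *Tokyo J. Math.* 12 (1989), 159–174.
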